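\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\U{\mathcal U}
\def\G{\mathcal G}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\VV{\mathcal V}
\def\p{\mathfrak p}
\def\mb{\bar\mu}
\def\ti{\tilde}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The optimal factorization of the Conway potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
When a link $L$ is the closure of a string link $S$, part of its Alexander polynomial can be read from the Milnor $\mb$-invariants of $S$. Levine \cite{L1} expressed this by an equation
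$$\nabla_L(z)=\nabla_K(z)\Gamma(z),$$
where $K$ is a band sum of the components of $L$ and $\Gamma$ is a determinant of power series built from the $\mb$-invariants. He also factored the multivariable polynomial, with an unidentified power series in place of $\nabla_K$. Kirk, Livingston and Wang \cite{KLW} showed that, up to units, this polynomial is the product of a Reidemeister torsion and a rational function of Le Dimet's Gassner matrix \cite{LD}. They also compared $L$ with a knot obtained by closing $S$ with a braid. Tsukamoto and Yasuhara \cite{TY} described $\nabla_L/\nabla_K$ by linking pairings in the cyclic cover of $K$. When $S$ is a braid, Conway and Estier \cite{CE} removed the ambiguity of units.

These results do not say how large a factor the Gassner matrix really determines, or which factors occur. We will write the multivariable potential function, with no ambiguity, as a product of two \emph{polynomials}
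$$\Omega_L=\theta\cdot\Phi(G),$$
where $G$ is the Gassner matrix, written explicitly in terms of the $\mb$-invariants. We prove that $\Phi(G)$ is the largest possible such factor. We also find all the matrices $G$ which occur. With at most three variables they are all the matrices satisfying the expected relations, but with $n$ variables they form a subgroup of index $2^{\binom n4}$. Finally we find all the pairs $(\nabla_K,\nabla_L)$. This tells us exactly when two Conway polynomials belong to knots which differ by one crossing change.

We will see along the way that Levine's formula for $\Gamma$, as stated in the arXiv version of \cite{L1}, needs a denominator once there are three strings. All our references to \cite{L1} are to that version.

\subsection{Statement of results}
Let $S$ be a string link with $m\ge2$ strings, all oriented upwards, and let $L_S$ be its closure. Let $H$ be a multiplicative free abelian group of rank $n$ with a chosen basis. A \emph{coloring} is a list of generators $t_1,\dots,t_m$ of $H$, each a basis element or the inverse of one. The case $n=m$ gives the usual multivariable invariants. Put $\Lambda=\Z H$, with augmentation $f\mapsto f(1)$ and involution $\bar t_i=t_i^{-1}$. Let $R$ be its localization at $\Sigma=\{f:f(1)=1\}$. We write $M^*$ for the conjugate transpose of $M$, and set
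$$v_i=t_i-1,\qquad w_i=t_1\cdots t_{i-1},\qquad h=t_1\cdots t_m .$$
Let $v$ be the column $(v_i)$, $w$ the row $(w_i)$, and $e_i$ the standard unit rows.

If $l_{ij}$ are the linking numbers and $\ell_i=\prod_{j\ne i}t_j^{l_{ij}}$, the \emph{Gassner matrix} $G_S$ has entries
\begin{equation}\label{eq.G}
g_{ij}=\ell_i^{-1}\Big(\delta_{ij}+v_i\sum_{r\ge0}\ \sum_{i_1,\dots,i_r}\mb_{i_1,\dots,i_r,j,i}(S)\,v_{i_1}\cdots v_{i_r}\Big).
\end{equation}
These series are expansions of elements of $R$. For $G=G_S$, with rows $g_i$, define
$$\kappa(G)=\frac{\det(\delta_{ij}-g_{ij})_{1\le i,j\le m-1}}{v_mw_m}.$$
Let $D(G)$ be the least common denominator of the minors of $G$ of all sizes. We will show that it can be multiplied by $\pm$ a monomial in the $t_i^{\pm1/2}$, necessarily unique, so that $D(1)=1$ and $\bar D=D\det G$. We always normalize it in this way.

\begin{thm}\label{th.fact}
For any string link $S$ and any coloring, the potential function of $L_S$ is
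$$\Omega_{L_S}=\theta_S\,\Phi(G_S),\qquad\text{where}\quad\Phi(G)=h^{1/2}D(G)\kappa(G).$$
Here $\Phi(G_S)$ is a Laurent polynomial in the $t_i^{1/2}$, and $\theta_S\in\Lambda$ satisfies $\bar\theta_S=\theta_S$ and $\theta_S(1)=1$. The polynomial $\theta_S$ is the greatest common divisor of the orders of the modules obtained from the Alexander module of $S$ by killing $m$ of the $2m$ meridians at the ends of the strings.
\end{thm}

Levine's setting is the \emph{alternating coloring} $t,t^{-1},t,\dots$. Whenever we write $\nabla_{L_S}$ we reverse the even strings, as he does, and put $z=t^{1/2}-t^{-1/2}$. His knot closure $K_S$ is recalled in Section \ref{sec.knot}. Let $N(G)$ be the matrix with rows
$$g_1+tg_2,\quad g_3-e_1,\quad\dots,\quad g_m-e_{m-2},\quad e_m,$$
and put $\nu(G)=\det N(G)/\det N(I)$.

\begin{thm}\label{th.knot}
For the alternating coloring and $G=G_S$ we have
$$\nabla_{L_S}=(-1)^{\lfloor m/2\rfloor}z\,\theta_S\,\Phi(G),\qquad \nabla_{K_S}=\theta_S\,D(G)\nu(G).$$
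Hence $\nabla_{L_S}=\nabla_{K_S}\Gamma_S$, where $\Gamma_S=(-1)^{\lfloor m/2\rfloor}z\,h^{1/2}\kappa(G)/\nu(G)$.
\end{thm}

The determinant in \cite[Theorem 1]{L1} is $z\kappa(G)$ up to a unit. We have $\nu=1$ when $m=2$, but Section \ref{sec.ex} gives a braid on three strings with $\nu=1+z^2$. Since $\nu(1)=1$ and $\nu$ depends only on the $\mb$-invariants, Levine's corollaries on leading coefficients and concordance are unaffected.

We turn to the converse. Let $Q$ be the upper triangular matrix with $Q_{ii}=(1-t_i^{-1})^{-1}$ and $Q_{ij}=\bar w_iw_j$ for $i<j$. Let $\U$ be the group of $m\times m$ matrices $G$ over $R$ such that
\begin{enumerate}
\item[(a)] $Gv=v$ and $wG=w$;
\item[(b)] for each $i$ there is $\ell_i\in H$ with $g_i\equiv\ell_i^{-1}e_i \pmod{v_i}$;
\item[(c)] $G^*QG=Q$.
\end{enumerate}
The unitarity of $G_S$ is due to \cite{KLW}, and $Q$ is essentially the matrix used for braids by Bar-Natan \cite{BN}.

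\begin{thm}\label{th.image}
There is a surjective homomorphism
$$o:\U\longrightarrow H_4(H;\Z/2)\cong(\Z/2)^{\binom n4}$$
whose kernel is exactly the set of Gassner matrices of string links.
\end{thm}

This answers, for string links, the analogue of Birman's question about the image of the Burau representation \cite{Bi}. The next result says that Theorem \ref{th.fact} is optimal.

\begin{thm}\label{th.opt}
Let $G\in\ker o$ and $\Theta(G)=\{\theta_S:G_S=G\}$.
\begin{enumerate}
\item $\Theta(G)$ is closed under multiplication by any $f\in\Sigma$ with $\bar f=f$.
\item The elements of $\Theta(G)$ have no common factor. So $\Phi(G)$ is the greatest common divisor of the $\Omega_{L_S}$ with $G_S=G$.
\end{enumerate}
\end{thm}

One might hope that $1\in\Theta(G)$ always, so that the two factors are completely independent. This is false, for an arithmetic reason. Put $x=z^2$. Call a maximal ideal $\p$ of $\Z[x]$ \emph{inert} if $t^2-(x+2)t+1$ is irreducible over $\Z[x]/\p$. If $a,b\in\Z[x]$ have no common factor, let $\Odd(a,b)$ be the set of inert ideals at which the finite ring $\Z[x]/(a,b)$ has odd length. We add such sets modulo $2$. For irreducible $p$ with $p(0)=1$, the sets $\Odd(p,f)$ with $p\nmid f$ form a group $\OO_p$, which is computed in Proposition \ref{prop.O}.

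\begin{thm}\label{th.pairs}
Let $a,b\in\Z[x]$ with $a(0)=1$, and let $\theta=\gcd(a,b)$, with $\theta(0)=1$. If $m\ge3$ there is always a string link with
$$\nabla_{K_S}=a(z^2),\qquad\nabla_{L_S}=z^{m-1}b(z^2).$$
If $m=2$ there is one if and only if
\begin{equation}\label{eq.cond}
\Odd(a/\theta,\,b/\theta)\in\sum_{p\mid\theta}\OO_p .
\end{equation}
\end{thm}

\begin{cor}\label{cor.gord}
Let $a(0)=b(0)=1$. Then $a(z^2)$ and $b(z^2)$ are the Conway polynomials of two knots related by one crossing change if and only if \eqref{eq.cond} holds. For coprime $a,b$ the condition is that $\Z[x]/(a,b)$ have even length at every inert ideal.
\end{cor}

Kawauchi \cite{Ka}, answering questions of Nakanishi and Jong, found infinite families of pairs which are not realized. He also showed that a pair is realized if one member is the polynomial of a slice knot. Corollary \ref{cor.gord} covers every pair.

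Theorem \ref{th.pairs} determines $\Theta(G)$ exactly for two strings with the alternating coloring (see Section \ref{sec.ex}). In the other cases we do not determine $\Theta(G)$ beyond Theorem \ref{th.opt}.

\subsection{Outline of proof}
In Section \ref{sec.hom} we regard $G$ as a map from the boundary of the string link exterior to the classifying space of a metabelian group. The homology class of this surface measures the failure of unitarity, except for a torsion part, which is $o(G)$. Theorems \ref{th.fact} and \ref{th.knot} are proved in Section \ref{sec.fact} by normalizing the torsion of \cite{KLW} and dividing it by $D(G)$. In Section \ref{sec.real} we turn a null-homology of the surface into a string link by surgery, and use Wall groups to show that $o$ is onto. Further surgeries give Theorem \ref{th.opt}. Section \ref{sec.seif} reduces Theorem \ref{th.pairs} to a question about unimodular lattices, and Section \ref{sec.ex} contains two examples.

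\section{Preliminaries}
\subsection{String links}\label{sec.str}
The $i$-th string runs from $(0,p_i)$ to $(1,p_i)$ in $[0,1]\times D^2$. Let $X$ be the exterior and $\pi=\pi_1(X)$, with a vertical arc $*$ in $[0,1]\times S^1$ as base point. We have standard positive meridians $\mu_i$ at the bottom and $\mu_i'$ at the top, and zero-framed longitudes $\lambda_i$, with
\begin{equation}\label{eq.surf}
\mu_i'=\lambda_i^{-1}\mu_i\lambda_i,\qquad \mu_1'\cdots\mu_m'=\mu_1\cdots\mu_m .
\end{equation}
These relations present the group of the closed surface $\partial X$.

The coloring defines $s:\pi\to H$ with $s(\mu_i)=t_i$ and $s(\lambda_i)=\ell_i$. The \emph{Alexander module} is $\A=H_1(X,*;\Lambda)$. A loop $\gamma$ has a class $\ti\gamma\in\A$, and $\gamma\mapsto\ti\gamma$ is the universal crossed homomorphism to a $\Lambda$-module. By \cite[\S3.2]{L1}, $\A\otimes R$ is free on the $\ti\mu_i$, and the $j$-th coordinate of $\ti\lambda_i$ is the double sum in \eqref{eq.G}. Identify $\A\otimes R$ with the rows $R^m$, and write $c_i$ for the image of $\ti\lambda_i$. By \eqref{eq.surf}, the image of $\ti\mu_i'$ is
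\begin{equation}\label{eq.gi}
g_i=\ell_i^{-1}(e_i+v_ic_i),
\end{equation}
which is the $i$-th row of $G_S$. Stacking $S'$ on top of $S$ gives the matrix $G_{S'}G_S$. A positive full twist of strings $i,i+1$ conjugates their meridians by $\mu_i\mu_{i+1}$. So its matrix differs from $I$ only in the block
\begin{equation}\label{eq.twist}
(t_it_{i+1})^{-1}\left(I+\begin{pmatrix}v_i\\ v_{i+1}\end{pmatrix}\begin{pmatrix}1&t_i\end{pmatrix}\right),
\end{equation}
whose eigenvalues are $1$ and $(t_it_{i+1})^{-1}$.

A Wirtinger presentation gives a presentation matrix of $\A$ with $m$ more columns than rows. For $a_1,\dots,a_m\in\A$, let $[a_1,\dots,a_m]\in\Lambda$ be the determinant obtained by adjoining rows representing the $a_i$. It is the order of $\A/\langle a_1,\dots,a_m\rangle$. The \emph{torsion} is $\tau=[\ti\mu_1,\dots,\ti\mu_m]$, and $\tau(1)=\pm1$. Since the bracket is alternating and multilinear,
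\begin{equation}\label{eq.br}
[a_1,\dots,a_m]=\tau\det(a_1,\dots,a_m),
\end{equation}
where the determinant is taken in $R^m$.

\subsection{The potential function}\label{sec.pot}
We write $\doteq$ for equality up to $\pm$ a monomial in the $t_i^{\pm1/2}$. We use the following facts about an $m$-component link, $m\ge 2$ (see \cite{Ha}, where the variables are our $t_i^{1/2}$).
\begin{enumerate}
\item $\Omega_L\doteq\Delta_L$ and $\bar\Omega_L=(-1)^m\Omega_L$.
\item $\nabla_L(z)=z\,\Omega_L(t,\dots,t)$, with the convention $\nabla_+-\nabla_-=z\nabla_0$. Reversing the $i$-th component inverts $t_i$ and changes the sign of $\Omega_L$.
\item If $L_k$ has $k$ extra full twists in two parallel strands of components $i,j$, and $q=(t_it_j)^{1/2}$, then $\Omega_{L_{k+1}}+\Omega_{L_{k-1}}=(q+q^{-1})\Omega_{L_k}$.
\item \cite{Ho} $\nabla_L$ is divisible by $z^{m-1}$. The coefficient of $z^{m-1}$ is any principal $(m-1)\times(m-1)$ minor of the \emph{Laplacian}, the matrix with off-diagonal entries $-l_{ij}$ and row sums $0$.
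\end{enumerate}
For a general coloring, $\Omega_L$ is defined by substitution.

\section{Homological invariants of the Gassner matrix}\label{sec.hom}
\subsection{A metabelian group}
In this subsection $t_1,\dots,t_m$ may be any generators of $H$; some may equal $1$. Let $\I\subset\Lambda$ be the augmentation ideal. Call a module $P$ with $\Lambda^m\subseteq P\subseteq R^m$ \emph{admissible} if it is flat and $Pv=\I R_1$, where $R_1$ is the localization of $\Lambda$ at some multiplicative subset of $\Sigma$. Both $\Lambda^m$ and $R^m$ are admissible. Define a group
$$\Pi(P)=\{(s,a)\in H\times P: av=s-1\},\qquad (s,a)(s',a')=(ss',a+sa').$$
It is an extension of $H$ by $C=\{a\in P:av=0\}$, and contains the elements $x_i=(t_i,e_i)$. We write $\Pi=\Pi(R^m)$, and $C_0$ for $C$ when $P=\Lambda^m$. A string link gives a homomorphism
$$\rho_S:\pi\to\Pi,\qquad\gamma\mapsto(s(\gamma),\ti\gamma).$$
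By the universal property of $\A$, it is the only homomorphism taking each $\mu_i$ to $x_i$.

In the next lemma, tensor, exterior and symmetric powers are taken over $\Z$, with the diagonal action of $H$.

\begin{lemma}\label{lem.H2}
Let $P$ be admissible.
\begin{enumerate}
\item $H_1(\Pi(P))$ is free abelian on the $x_i$, and inclusion induces $(\wedge^2C)_H\cong H_2(\Pi(P))$.
\item Define $\omega$ on $(\wedge^2C)_H$, with values in the $m\times m$ matrices over $R$, by $\omega(a\wedge b)=a^*b-b^*a$. Then $\ker\omega\cong H_4(H;\Z/2)$. A map of admissible modules, of possibly different ranks, which preserves $a\mapsto av$ induces the identity on $H_4(H;\Z/2)$.
\item A subgroup of $\Pi$ which contains the $x_i$ is normally generated by them.
\end{enumerate}
\end{lemma}

For $P=\Lambda^m$, part (2) describes the torsion in free centre-by-metabelian groups found by Gupta \cite{Gu} and Kuz'min \cite{Ku}. Our proof of it follows the method of St\"ohr \cite{St}.

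\begin{proof}
(1) Let $F$ be the free group on the $x_i$. The abelianized kernel of $F\to H$ is $C_0$. Every element of $C/C_0$ is killed by an element of $\Sigma$, and $\Sigma$ acts as the identity on homology of $H$. So $H_*(H;C_0)\cong H_*(H;C)$. Thus $F\to\Pi(P)$ induces an isomorphism on rows $0$ and $1$ of the $E^2$ terms of the Hochschild--Serre spectral sequences over $H$. This gives the statement about $H_1$.

Since $F$ is free, $d^2:E^2_{k+2,0}\to E^2_{k,1}$ is injective for $k=0$ and bijective for $k>0$. The same therefore holds for $\Pi(P)$. So $E^\infty_{2,0}=E^\infty_{1,1}=0$, and no nonzero differential reaches $E^2_{0,2}=(\wedge^2C)_H$.

(2) Put $\J=\I R_1$, so that $R_1=\Z\oplus\J$ as a group. There are exact sequences
\begin{gather*}
0\to\wedge^2P\to P\otimes P\to S^2P\to0,\\
0\to\wedge^2C\to\wedge^2P\to P\otimes\J\to S^2\J\to0,\\
0\to S^2\J\to S^2R_1\to R_1\to\Z/2\to0 .
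\end{gather*}
The second is the Koszul sequence of the exact sequence $0\to C\to P\to\J\to0$ of torsion-free groups. In the third, the middle map is $a\cdot b\mapsto a(1)b+b(1)a$.

Since $H$ is torsion-free, $\wedge^2$ and $S^2$ of a free $\Lambda$-module are free. A flat module is a direct limit of free ones. Hence $\wedge^2P$, $S^2P$, $P\otimes\J$, $S^2R_1$ and $R_1$ have no homology in positive degrees. By the first sequence $(\wedge^2P)_H$ embeds in $(P\otimes P)_H=\bar P\otimes_\Lambda P$. By flatness this embeds in the matrices over $R$, via $a\otimes b\mapsto a^*b$. The other two sequences now give
$$\ker\omega=\ker\big((\wedge^2C)_H\to(\wedge^2P)_H\big)\cong H_2(H;S^2\J)\cong H_4(H;\Z/2).$$
All these maps are natural.

(3) The subgroup is generated by the $x_i$ and its intersection with $C$. If $a$ is in this intersection, choose $f\in\Sigma$ with $fa\in C_0$. Then $fa$ is a word in the $x_i$. Also $(1-f)a$ is a product of commutators of the $x_i$ with elements of the subgroup, since $1-f\in\I$.
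\end{proof}

\subsection{Relations in the Gassner matrix}
Direct calculation gives
\begin{equation}\label{eq.Q}
Q+Q^*=w^*w,\qquad Qv=hw^*,\qquad v^*Q=-w .
\end{equation}
Let $\G$ be the group of matrices over $R$ satisfying (a) and (b). They are invertible because they augment to $I$. For $G\in\G$ define $c_i$ by \eqref{eq.gi}. From $Gv=v$ we get $(\ell_i,c_i)\in\Pi$, and then
$$y_i=(t_i,g_i)=(\ell_i,c_i)^{-1}x_i(\ell_i,c_i).$$
From $wG=w$ we get $y_1\cdots y_m=x_1\cdots x_m$. So $\mu_i\mapsto x_i$, $\lambda_i\mapsto(\ell_i,c_i)$ defines a homomorphism from the surface group \eqref{eq.surf} to $\Pi$.

Since $H_1(\Pi)$ is free, central extensions of $\Pi$ correspond to homomorphisms out of $H_2(\Pi)$. Let $\hat\Pi$ be the extension by $H_2(\Pi)$ in which lifts of $a,b\in C$ have commutator $a\wedge b$. Choose lifts $\hat x_i$, and let $\hat y_i$ be the conjugate of $\hat x_i$ by a lift of $(\ell_i,c_i)$. Define
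$$o(G)=\hat y_1\cdots\hat y_m(\hat x_1\cdots\hat x_m)^{-1}\in H_2(\Pi).$$
Up to a fixed sign, this is the image of the fundamental class of the surface. It is independent of the lifts. It is also independent of the choice of $\ell_i$ in (b), since another choice multiplies $(\ell_i,c_i)$ on the left by a power of $x_i$.

\begin{lemma}\label{lem.o}
We have $\omega(o(G))=G^*QG-Q$ for $G\in\G$, and $o$ restricts to a homomorphism $\U\to\ker\omega=H_4(H;\Z/2)$. For a string link, $G_S\in\U$ and $o(G_S)=0$.
\end{lemma}
\begin{proof}
Consider the central extension of $\Pi$ by matrices $Z$ with product
$$(s,a,Z)(s',a',Z')=(ss',\,a+sa',\,Z+Z'+s\,a^*a').$$
Lifts of $a,b\in C$ have commutator $a^*b-b^*a$, so this is the push-out of $\hat\Pi$ along $\omega$. Take $\hat x_i=(t_i,e_i,0)$. Then $\hat y_i=(t_i,g_i,Z_i)$, where
$$Z_i=t_ie_i^*c_i-c_i^*(e_i+v_ic_i)=\frac{g_i^*g_i-e_i^*e_i}{1-t_i^{-1}} .$$
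The third coordinates of $\hat y_1\cdots\hat y_m$ and $\hat x_1\cdots\hat x_m$ therefore differ by
$$\sum_iZ_i+\sum_{i<j}\bar w_iw_j(g_i^*g_j-e_i^*e_j)=G^*QG-Q .$$

For $G'\in\G$, the automorphism $\alpha(s,a)=(s,aG')$ of $\Pi$ lifts to $\hat\Pi$. Applying it to the definition of $o(G)$ gives $o(GG')=\alpha_*o(G)+o(G')$. By Lemma \ref{lem.H2}(2), $\alpha_*$ is the identity on $\ker\omega$. So $o$ is a homomorphism on $\U$.

Finally $G_S\in\G$ by \eqref{eq.surf} and \eqref{eq.gi}. The map of the surface group extends to $\rho_S$, so $o(G_S)=0$, and (c) follows.
\end{proof}

\section{The factorization}\label{sec.fact}
\subsection{Proof of Theorem \ref{th.fact}}
\begin{lemma}\label{lem.tau}
The torsion can be normalized so that $\tau(1)=1$ and $\bar\tau=\tau\det G_S$. Then $\Omega_{L_S}=h^{1/2}\tau\,\kappa(G_S)$.
\end{lemma}
Up to units this is the factorization of \cite{KLW}.
\begin{proof}
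We may assume $n=m$, since the other cases follow by substitution. The group of $L_S$ is obtained from $\pi$ by setting $\mu_i'=\mu_i$ for $i<m$. Deleting the column of $\mu_m$ from its Fox matrix gives a determinant $\doteq v_m\Delta_{L_S}$. So, by \eqref{eq.br},
\begin{equation}\label{eq.units}
\Omega_{L_S}\doteq\tau\kappa(G),\qquad G=G_S .
\end{equation}
By (a) we have $\adj(I-G)=\kappa(G)\,vw$. By (c) we have $I-G^*=-QG^{-1}(I-G)Q^{-1}$. Taking adjugates and using \eqref{eq.Q}, we find
\begin{equation}\label{eq.kbar}
\overline{\kappa(G)}=(-1)^mh\,\kappa(G)/\det G .
\end{equation}

For $k\in\Z^{m-1}$ let $S_k$ be $S$ followed by $k_1$ full twists of strings $1,2$, then $k_2$ full twists of strings $2,3$, and so on. Put $q_i=(t_it_{i+1})^{1/2}$. The twists change $\tau$ only by a unit, and multiply $\det G$ by $\prod q_i^{-2k_i}$. When all $k_i$ equal $j$, the minor of the Laplacian is a monic polynomial in $j$, so it is nonzero for large $j$. For such $k$ we have $\Omega_{L_{S_k}}\ne0$. Then \eqref{eq.units}, \eqref{eq.kbar} and the symmetry of $\Omega$ give $\bar\tau\doteq\tau\det G$, so $\tau$ can be normalized as stated. The normalized torsion of $S_k$ is $\tau\prod q_i^{k_i}$. By symmetry again,
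\begin{equation}\label{eq.sign}
\Omega_{L_{S_k}}=\pm\, h^{1/2}\,\tau\,\kappa(G_{S_k})\prod_iq_i^{k_i}\qquad\text{for every }k .
\end{equation}

Apart from the sign, each side is a fixed Laurent polynomial, with coefficients in the field of fractions, evaluated at $(q_1^{k_1},\dots,q_{m-1}^{k_{m-1}})$. On the left this follows from fact (3) of Section \ref{sec.pot}, and on the right from diagonalizing \eqref{eq.twist}. The squares of these two polynomials agree on a product of infinite sets, so they are equal. Hence one sign serves for all $k$.

Now set every $t_i=t$. By \eqref{eq.G}, $I-G$ is $(t-1)$ times the Laplacian modulo $(t-1)^2$. Comparing leading terms in \eqref{eq.sign} for large $j$, fact (4) shows that the sign is $+$.
\end{proof}

The minors of $G$, including the empty minor $1$, are up to sign the determinants of $m$ of the rows $e_i,g_i$. By \eqref{eq.br}, $D=D(G)$ divides $\tau$, and $\theta_S=\tau/D$ is the greatest common divisor described in the theorem.

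Let $p$ be a prime factor of an element of $\Sigma$. It divides no $v_i$, so $Q$ is invertible over $\Lambda_{(p)}$. By (c), the minors of $G^*$ and those of $G^{-1}$ generate the same fractional ideal of $\Lambda_{(p)}$. The minors of $G^{-1}$ are, up to sign, those of $G$ divided by $\det G$. No other primes occur in $D$ or $\det G$, so $\bar D\doteq D\det G$. Thus $D$ can be normalized as claimed.

Now $\bar\theta_S=\theta_S$ and $\theta_S(1)=1$. So the constant term of $\theta_S$ is odd, and its exponents are therefore integers. Lemma \ref{lem.tau} gives $\Omega_{L_S}=\theta_S\Phi(G)$. Both $\theta_S\Phi(G)$ and $v_m\Phi(G)$ are Laurent polynomials, and $\theta_S$ is prime to $v_m$. Hence $\Phi(G)$ is a Laurent polynomial. This proves Theorem \ref{th.fact}.

\subsection{The knot closure}\label{sec.knot}
Let $t_i=t^{\epsilon_i}$, with $\epsilon_i=(-1)^{i-1}$. The knot $K_S$ is formed by putting bands between consecutive closing arcs of $L_S$, each band below the previous one. Thus arcs without crossings join the top ends $1$ and $2$, the top end $i+2$ and the bottom end $i$, and the bottom ends $m-1$ and $m$.

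The formula for $\nabla_{L_S}$ in Theorem \ref{th.knot} follows from Theorem \ref{th.fact} and fact (2). The group of $K_S$ is obtained from $\pi$ by setting $\mu_1'\mu_2'=1$ and $\mu_{i+2}'=\mu_i$; the relation $\mu_{m-1}\mu_m=1$ then follows from \eqref{eq.surf}. Since $\det N(I)\doteq1$, equation \eqref{eq.br} gives $\nabla_{K_S}\doteq\tau\nu$. Both sides equal $1$ at $t=1$, and the left side has derivative $0$ there. From $\bar\tau=\tau\det G$ we have $\tau'(1)=-\frac12\tr G'(1)$. So it remains to prove that $\nu'(1)=\frac12\tr G'(1)$.

Both sides are linear in $G'(1)$. By \eqref{eq.G}, $G'(1)$ is the sum over $i<j$ of $l_{ij}\,br$, where $b$ is the column $(e_i-e_j)^t$ and $r$ is the row $\epsilon_ie_j-\epsilon_je_i$. We have $\tr(br)=-(\epsilon_i+\epsilon_j)$. The contribution of $br$ to $\nu'(1)$ is $r\zeta$, where the column $\zeta$ solves
$$\zeta_1+\zeta_2=b_1+b_2,\qquad\zeta_{k+2}-\zeta_k=b_{k+2},\qquad\zeta_m=0 .$$
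Adding the first $m-1$ equations gives $\zeta_{m-1}+\zeta_m=0$.

Label the bottom of string $k$ by $\epsilon_k\zeta_k$ and its top by $\epsilon_k(\zeta_k-b_k)$. The equations say that ends which are joined in $K_S$ have equal labels. As we travel along $K_S$, the label drops by $1$ on string $i$, rises by $1$ on string $j$, and is otherwise constant. So the mean of the two labels is the same on these two strings:
$$\epsilon_i(\zeta_i-\tfrac12)=\epsilon_j(\zeta_j+\tfrac12).$$
This gives $r\zeta=-\frac12(\epsilon_i+\epsilon_j)$, and Theorem \ref{th.knot} is proved.

\section{Realization of the factors}\label{sec.real}
\subsection{Constructing string links}
The following proposition, with $P=R^m$, identifies the kernel in Theorem \ref{th.image}. The surgery argument is modelled on Johnson--Livingston \cite{JL} and Levine \cite{L3}.

\begin{prop}\label{prop.real}
Let $G\in\U$ with $o(G)=0$, and let $P$ be an admissible module containing the $c_i$. Then there is a string link $S$ with $G_S=G$ and $\rho_S(\pi)\subseteq\Pi(P)$.
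\end{prop}
\begin{proof}
Regard the surface \eqref{eq.surf} as the boundary of the exterior of the trivial string link. Its class in $H_2(\Pi(P))$ maps to $\pm o(G)=0$, and so vanishes by Lemma \ref{lem.H2}(2). Oriented bordism agrees with homology in dimension $2$. Hence the surface bounds a compact connected oriented $3$-manifold $M$ over which our homomorphism extends to $\rho:\pi_1M\to\Pi(P)$.

Fill in the $m$ tubes of $\partial M$. We obtain $m$ strings in a manifold $M'$ with the same boundary as $[0,1]\times D^2$. By the Lickorish--Wallace theorem, surgery on some framed link $J\subset M$ turns $M'$ into a ball. Pushing a finger of a component of $J$ across the $i$-th string is an isotopy in $M'$. It multiplies the class of that component in $\pi_1M$ by any conjugate of $\mu_i^{\pm1}$ that we choose. By Lemma \ref{lem.H2}(3), applied to the image of $\rho$, we can thus arrange that $\rho$ kills every component of $J$.

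Then $\rho$ extends over the result of surgery on $M$. This is the exterior of a string link $S$ in a ball, which we identify with $[0,1]\times D^2$ relative to the boundary. The extension takes $\mu_i$ to $x_i$, so it is $\rho_S$. It takes $\mu_i'$ to $y_i$, so $G_S=G$.
\end{proof}

\subsection{Completion of proof of Theorem \ref{th.image}}
We must show that $o:\U\to\ker\omega$ is onto. Let $V$ be an $r\times m$ matrix whose rows $V_\alpha$ generate $C_0$, and put $T=Q^{-1}V^*$. The matrix $Q^{-1}$ has entries in $\Lambda$, and its $i$-th row is divisible by $v_i$. By \eqref{eq.Q} we have $wT=0$ and $T^*Q=-V$, and
$$Y=T^*QT=-VQ^{-1}V^*$$
satisfies $Y^*=-Y$ and $Y(1)=0$. Since $H$ has no $2$-torsion, we can write $Y=U-U^*$ over $\Lambda$.

For an $r\times r$ matrix $B$ over $R$ define
$$\langle B\rangle=\sum_{\alpha,\beta}V_\alpha\wedge B_{\alpha\beta}V_\beta\in(\wedge^2C)_H=H_2(\Pi).$$
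In this group $a\wedge fb=\bar fa\wedge b$ for $f\in\Lambda$, and hence for $f\in R$. It follows that $\langle B\rangle=0$ if $B=B^*$. Indeed the off-diagonal terms cancel in pairs. A diagonal entry has the form $(j+g+\bar g)/f\bar f$ with $j\in\Z$, $g\in\Lambda$, $f\in\Sigma$. It contributes $a\wedge(j+g+\bar g)a=0$, where $a=f^{-1}V_\alpha$.

\begin{lemma}\label{lem.quad}
The matrix $G=I+TBV$ lies in $\G$, and $o(G)=\langle B+B^*UB\rangle$.
\end{lemma}
\begin{proof}
Conditions (a) and (b) hold with $\ell_i=1$. More generally let $G=I+Ta$, where $a$ has rows $a_\alpha\in C$. The lemma is the case $a=BV$ of the formula
\begin{equation}\label{eq.quad}
o(G)=\sum_\alpha V_\alpha\wedge a_\alpha+\sum_{\alpha,\beta}a_\alpha\wedge U_{\alpha\beta}a_\beta .
\end{equation}
By the calculation in Lemma \ref{lem.o}, $\omega$ takes both sides to $V^*a-a^*V+a^*Ya$.

Adjoin $r$ new generators colored $1$, so that $P=R^{m+r}$, and take $a_\alpha=e_{m+\alpha}$. The elements $y_1,\dots,y_m$, both sides of \eqref{eq.quad}, and the calculation of $\omega$ still make sense. So the difference of the two sides lies in $\ker\omega$. The projection $R^{m+r}\to R^m$ kills both sides, and it is injective on $\ker\omega$ by Lemma \ref{lem.H2}(2). Thus \eqref{eq.quad} holds in this universal case. The general case follows on mapping $e_{m+\alpha}$ to $a_\alpha$.
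\end{proof}

\begin{lemma}\label{lem.witt}
Let $M=\psi-\psi^*$ be an invertible matrix over $\Lambda$. After adding a hyperbolic form, $M$ is isometric over $R$ to a form defined over $\Z$.
\end{lemma}
\begin{proof}
It suffices to show that the image of the Wall group $L_2^h(\Lambda)$ in $L_2^h(R)$ comes from $L_2(\Z)$.

We first recall why $L_1^h(R)=0$ (compare \cite{CS}). An element is a formation, consisting of a standard hyperbolic form with its standard Lagrangian and a second free Lagrangian $\LL$ \cite{Ra}. Choose a Lagrangian complement $\LL'$, over $\Z$, to the augmentation of $\LL$. Elements of $R$ which augment to $\pm1$ are units, so $\LL'\otimes R$ is a complement to $\LL$. Replacing $\LL$ by a complement does not change the class of the formation. So the class comes from $L_1(\Z)=0$.

The Shaneson--Ranicki splitting \cite{Sh,Ra} is a natural isomorphism
$$L_2^h(A[t,t^{-1}])\cong L_2^h(A)\oplus L_1^p(A)$$
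for rings with involution $A$. Write $H=H'\times\Z$, and let $\Lambda',R'$ be the rings belonging to $H'$. We have $L_1^p(\Lambda')=L_1^h(\Lambda')$, since $\ti K_0(\Lambda')=0$. So $L_1^p(\Lambda')\to L_1^p(R')$ is zero. Hence the image of $L_2^h(\Lambda)$ in $L_2^h(R'[t,t^{-1}])$, and so in $L_2^h(R)$, comes from $L_2^h(\Lambda')$. Induction on the rank of $H$ finishes the proof.
\end{proof}

By Lemma \ref{lem.H2}(2), any element of $\ker\omega$ comes from $(\wedge^2C_0)_H$. So it equals $\langle B_0\rangle$ for some $B_0$ over $\Lambda$, and $Z=B_0-B_0^*$ satisfies $V^*ZV=0$. Suppose we can solve
\begin{equation}\label{eq.ric}
B-B^*+B^*YB=Z
\end{equation}
over $R$. Then $B+B^*UB-B_0$ is Hermitian, so $G=I+TBV$ has $o(G)=\langle B_0\rangle$ by Lemma \ref{lem.quad}. Also $G\in\U$ by Lemma \ref{lem.o}, and we are done.

Equation \eqref{eq.ric} says that the columns of $\binom IB$ span an isotropic submodule for
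$$M=\begin{pmatrix}-Z&I\\-I&Y\end{pmatrix}=\psi-\psi^*,\qquad\psi=\begin{pmatrix}-B_0&I\\0&U\end{pmatrix}.$$
Since $V^*ZV=0$, we have $YZY=0$. So $I-YZ$, and hence $M$, is invertible over $\Lambda$. Adding zero rows to $V$, and padding $B_0$ and $U$ with zeros, adds a hyperbolic form to $M$. By Lemma \ref{lem.witt} we may thus assume that $M$ is isometric over $R$ to a form defined over $\Z$. Then every isotropic submodule of $M(1)$ lifts to one of $M$ over $R$.

As $Y(1)=0$, the columns of $\binom I{B_0(1)}$ span such a submodule. Let $\binom{B_1}{B_2}$ be an isotropic lift. Then $B_1(1)=I$, so $B_1$ is invertible over $R$, and $B=B_2B_1^{-1}$ solves \eqref{eq.ric}. This proves Theorem \ref{th.image}.

\subsection{Proof of Theorem \ref{th.opt}}
Suppose a knot $J\subset X$ is unknotted in $[0,1]\times D^2$ and $\rho_S(J)=1$. Then $\pm1$ surgery on $J$ gives a string link $S'$, and $\rho_S$ extends over its exterior $X'$. So $G_{S'}=G_S$, and $\rho_{S'}$ has the same image as $\rho_S$. Both parts of the theorem use this operation.

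(1) We use the construction of \cite{L2}. Write $f-1$ as a sum of terms $\pm(s+s^{-1}-2)$ with $s\in H$. Start with a small circle. For each term give it two cancelling self-clasps, and then pull one of them through the strings until it follows a loop of color $s$. The resulting $J$ is null-homotopic in $X$ and unknotted in the ball. With the appropriate framing $\pm1$, its equivariant self-linking number is $f$.

We have $H_2(X;\Lambda)=0$, since $\tau\ne0$. So removing $J$ extends $\A$ by a free module on the meridian of $J$, and the surgery kills $f$ times this meridian. This gives an exact sequence
$$0\to\Lambda/(f)\to\A'\to\A\to0 .$$
The $\ti\mu_i$ are independent in $\A$, so the sequence stays exact when we kill them in $\A'$ and $\A$. Hence $\tau'\doteq f\tau$ and $\theta_{S'}=f\theta_S$.

(2) Let $p$ be a prime factor of an element of $\Sigma$. We must find $S$ with $G_S=G$ and $p\nmid\theta_S$. Let $\Sigma_1$ consist of the elements of $\Sigma$ divisible by neither $p$ nor $\bar p$. Let $R_1$ be the corresponding localization, and let $P$ be the $R_1$-span of the $e_i$ and $c_i$.

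We claim that $P$ is admissible. Clearly $Pv=\I R_1$. Suppose a prime ideal $\mathfrak q\ne(p),(\bar p)$ contains some $f\in\Sigma$. Choose $g\in\mathfrak q\I$ divisible by neither $p$ nor $\bar p$. Then $f+jg\in\mathfrak q\cap\Sigma_1$ for some integer $j$. So a prime of $R_1$ either misses $\Sigma$, or is $(p)$ or $(\bar p)$. In the first case $P$ localizes to $\Lambda_{\mathfrak q}^m$. In the second it localizes to a torsion-free module over a discrete valuation ring. Thus $P$ is flat.

Let $\F$ and $\bar\F$ be the residue fields at $(p)$ and $(\bar p)$. By Proposition \ref{prop.real} there are string links with $G_S=G$ and $\rho_S(\pi)\subseteq\Pi(P)$. Choose one for which $\A\otimes\F=H_1(X,*;\F)$ has least dimension. Put $d(\F)=\dim H_1(X,\partial X;\F)$. Duality and the Euler characteristic give
$$\dim(\A\otimes\F)=m+d(\bar\F).$$
The map $\A_{(p)}\to P_{(p)}$ has torsion kernel, and the classes from $\partial X$ already generate its target, which is free of rank $m$. This has two consequences. First, $H_1(X,\partial X;\F)$ is spanned by torsion elements of $\A$. Second, the classes from $\partial X$ span at least $m$ dimensions of $\A\otimes\F$, so $d(\F)\le d(\bar\F)$. The same holds with $p$ and $\bar p$ exchanged. So $d(\F)=d(\bar\F)$.

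Suppose this number is positive. A group is not the union of two proper subgroups, so some torsion element of $\A$ is nonzero in both $H_1(X,\partial X;\F)$ and $H_1(X,\partial X;\bar\F)$. It is the class of a loop $J$ with $\rho_S(J)=1$, and after a homotopy in $X$ we may take $J$ unknotted in the ball. By duality some class in $H_2(X;\F)$ has nonzero intersection with $J$. So the meridian of $J$ vanishes in $H_1(X-J,*;\F)$. Surgery on $J$ therefore replaces $\A\otimes\F$ by its quotient by the nonzero class of $J$. This contradicts minimality.

Thus $\A\otimes\F$ has dimension $m$ and is spanned by the $\ti\mu_i$ and $\ti\lambda_i$. Since $v_i\ne0$ in $\F$, it is also spanned by the $\ti\mu_i$ and $\ti\mu_i'$. Some $m$ of these form a basis, and their bracket is prime to $p$. So $p\nmid\theta_S$, and the proof is complete.

\section{The Seifert matrix and pairs of Conway polynomials}\label{sec.seif}
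\subsection{Seifert matrices as lattices}
By \cite[\S5]{L1}, $K_S$ and $L_S$ have Seifert matrices $A$ and $\left(\begin{smallmatrix}A&B^t\\B&l\end{smallmatrix}\right)$. Here $E=A-A^t$ is unimodular, of size $2g$ say, and $l$ is symmetric of size $m-1$. Moreover
\begin{equation}\label{eq.eta}
\nabla_{L_S}=z^{m-1}\nabla_{K_S}\det\eta,\qquad\eta=l-(t-1)B(tA-A^t)^{-1}B^t
\end{equation}
(see also \cite{TY}). Conversely every such $A,B,l$ occurs. Indeed, by twisting and linking its bands we can embed a surface of genus $g$ with $m$ boundary circles so that it has this Seifert matrix. Cut it along arcs which join consecutive boundary circles and miss the handles. This exhibits a band sum with Seifert matrix $A$, and every band sum comes from a string link \cite[\S1.1]{L1}.

Put $y=1/(1-t)$ and $\xi=y^2-y=1/x$. The involution becomes $y\mapsto1-y$, and its fixed ring in $\Z[y]$ is $\Z[\xi]$. By a \emph{lattice} we mean a $\Z[y]$-module $\LL$, free of finite rank over $\Z$, with a nondegenerate integral skew-symmetric form for which $y$ is adjoint to $1-y$. Its dual in $\LL_\Q=\LL\otimes\Q$ is written $\LL^\#$.

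A matrix $A$ is the same thing as a based unimodular lattice: the form is $E$, and $y$ acts by $T=E^{-1}A$. We have $tA-A^t=(1-t)E(y-T)$. So if $\nabla_{K_S}=a(x)$, the characteristic polynomial of $T$ is $\xi^ga(1/\xi)$. For $m=2$, the row $B$ amounts to an arbitrary vector $\beta=E^{-1}B^t$ of the lattice, and
\begin{equation}\label{eq.mom}
\eta=l-\sum_{k\ge0}\langle\beta,T^k\beta\rangle\,y^{-k-1}.
\end{equation}

The inert ideals of $\Z[x]$ correspond to the maximal ideals of $\Z[\xi]$ which stay prime in $\Z[y]$. Any other self-conjugate maximal ideal of $\Z[y]$ contains $2y-1$, and so has a prime residue field of odd order. Let $\Odd(\LL)$ be the set of inert ideals at which $\LL^\#/\LL$ has odd length. The next lemma is a standard piece of Witt theory (compare \cite{Sz,BT}).

\begin{lemma}\label{lem.lat}
\begin{enumerate}
\item $\Odd(\LL)$ depends only on $\VV=\LL_\Q$, and is additive under orthogonal sums.
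\item If $W\subset\VV$ is an isotropic submodule, then $\Odd(W^\perp/W)=\Odd(\VV)$.
\item $\LL$ is contained in a unimodular lattice of $\VV$ if and only if $\Odd(\LL)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\LL_1\subset\LL$ has finite index, then $\LL/\LL_1$ and $\LL_1^\#/\LL^\#$ are dual. So they have equal lengths at self-conjugate ideals. Any two lattices in $\VV$ can be compared with their intersection. Additivity is clear.

(2) The sum of $\VV$ and the negative of $W^\perp/W$ contains $W^\perp$ as a Lagrangian submodule. So it is enough to treat the case $W=W^\perp$. Then the submodule $(\LL^\#\cap W)/(\LL\cap W)$ of $\LL^\#/\LL$ is dual to the corresponding quotient, and the lengths at inert ideals are even.

(3) Necessity follows from (1). For sufficiency, enlarge $\LL$ to a maximal lattice. Then the $\Q/\Z$-valued form on $\LL^\#/\LL$ has no nonzero isotropic submodule. So it is an orthogonal sum of simple modules with self-conjugate annihilators. A skew form on a group of odd prime order is zero, so these annihilators are inert. A Hermitian form of rank at least $2$ over a finite field is isotropic, so each occurs at most once. Since $\Odd(\LL)=\emptyset$, none occurs.
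\end{proof}

Let $q,f\in\Z[\xi]$ be coprime, with $q$ monic. Let $\LL(q,f)$ be $\Z[y]/(q)$, where $\langle u,u'\rangle$ is minus the coefficient of $y^{-1}$ in the expansion of $\bar uu'f/q$ at infinity. This is a lattice with characteristic polynomial $q$, and it is unimodular when $f=1$. Therefore
\begin{equation}\label{eq.disc}
\LL(q,f)^\#/\LL(q,f)\cong\Z[y]/(q,f).
\end{equation}

\subsection{Proof of Theorem \ref{th.pairs}}
First let $m=2$. Put $a_0=a/\theta$ and $b_0=b/\theta$. Let $k$ be the larger of their degrees, and put $q=\xi^ka_0(1/\xi)$ and $f=\xi^kb_0(1/\xi)$. Then $q$ is monic and $f/q=b/a$. By \eqref{eq.disc}, the lattice $\LL_0=\LL(q,f)$ has $\Odd(\LL_0)=\Odd(a_0,b_0)$. Its vector $\beta=1$, with $l=b_0(0)$, gives $\eta=b/a$ in \eqref{eq.mom}.

For an irreducible factor $p$ of $\theta$, with $p(0)=1$, put $p^\flat=\xi^{\deg p}p(1/\xi)$. By \eqref{eq.disc}, the sets $\Odd(\LL(p^\flat,f'))$ are exactly the members of $\OO_p$.

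Suppose \eqref{eq.cond} holds. Add to $\LL_0$ one lattice $\LL(p^\flat,f')$ for each irreducible factor of $\theta$, counted with multiplicity. We can choose the $f'$ so that the sum has $\Odd=\emptyset$. By Lemma \ref{lem.lat}(3) the sum lies in a unimodular lattice. This has characteristic polynomial $q\prod p^\flat=\xi^ga(1/\xi)$ and contains $\beta$. It gives a string link with $\nabla_{K_S}=a$ and $\eta=b/a$, as required.

Conversely, suppose $a,b$ are realized, and let $\VV$ be the rational span of the corresponding unimodular lattice. Let $W$ be the radical of the submodule $\Q[y]\beta$. By \eqref{eq.mom}, $\eta$ determines the form on this submodule, so $\Q[y]\beta/W\cong(\LL_0)_\Q$. Hence $W^\perp/W$ is an orthogonal sum $(\LL_0)_\Q\oplus\VV'$. By Lemma \ref{lem.lat},
$$\Odd(a_0,b_0)=\Odd(\VV').$$
The characteristic polynomial of $\VV'$ divides $\xi^j\theta(1/\xi)$ for large $j$.

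By Lemma \ref{lem.lat}(2) we may assume that $\VV'$ has no nonzero isotropic submodule. It is then an orthogonal sum of fields $\Q[y]/(r)$, where $r$ is a monic irreducible integer polynomial with $r(1-y)=\pm r(y)$. The sign is $+$, since $r(\frac12)\ne0$. So $r\in\Z[\xi]$, and $r\ne\xi$ because $\xi$ is reducible in $\Z[y]$. Thus $r=p^\flat$ for some $p\mid\theta$. Any of our forms on this field is obtained from that of $\LL(r,1)$ by multiplying by a self-conjugate element. After scaling by a square, we may take this element to be some $f'\in\Z[\xi]$. So each summand has $\Odd$ in some $\OO_p$ with $p\mid\theta$. This proves \eqref{eq.cond}.

Now let $m\ge3$. The pairs $(a,1)$ and $(1,b)$ satisfy \eqref{eq.cond}. Take the block sum of Seifert data realizing them, and enlarge $l$ by an identity block of size $m-3$ and $B$ by zero rows. Then $\nabla_{K_S}=a$, and $\eta$ is diagonal with entries $1/a,b,1,\dots,1$. By \eqref{eq.eta}, $\nabla_{L_S}=z^{m-1}b$. This proves Theorem \ref{th.pairs}.

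\subsection{Proof of Corollary \ref{cor.gord}}
If $K$ and $K'$ differ by a crossing change, then $K$ is a band sum of the two-component link $L$ obtained by smoothing the crossing, and $\nabla_{K'}-\nabla_K=\pm z\nabla_L$. Conversely, a full twist in the band of a band sum is a crossing change, and we can choose either sign. So the pair $a,b$ is realized exactly when $a$ and $(b-a)/x$ satisfy \eqref{eq.cond}. Since $x$ is a unit modulo $a$, this is the same as condition \eqref{eq.cond} for $a$ and $b$.

\subsection{The groups $\OO_p$}
Let $F$ be the number field $\Q[x]/(p)$, and let $F'=F[t]/(t^2-(x+2)t+1)$. Let $\mathcal P$ be the set of inert ideals of $\Z[x]$ over which $F$ has a prime of odd relative residue degree.

\begin{prop}\label{prop.O}
Suppose that some real place of $F$, or some finite place where $x+4$ vanishes, does not split in $F'$. Then $\OO_p$ consists of all finite subsets of $\mathcal P$. Otherwise it consists of those of even cardinality.
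\end{prop}
\begin{proof}
The length of $\Z[x]/(p,f)$ at $\p$ is $\sum d_u\operatorname{ord}_u(f)$, summed over the primes $u$ of $F$ above $\p$, where $d_u$ is the relative residue degree. If $F'$ is not a field then $\mathcal P=\emptyset$, and there is nothing more to prove. So assume it is a field.

Let $u$ lie over an inert ideal. If $d_u$ is even, then $u$ splits in $F'$. If $d_u$ is odd, then $u$ is unramified and does not split, so $f$ is a local norm exactly when $\operatorname{ord}_u(f)$ is even. Every other finite place splits unless $x+4$ vanishes there. Where $x$ has a pole this follows from the Newton polygon. Elsewhere it follows from Hensel's lemma, since the discriminant is $x(x+4)$ and $p(0)=1$.

By Hilbert reciprocity and its converse \cite[\S71]{OM}, the sets of places at which an element of $F^\times$ fails to be a local norm are exactly the finite sets of non-split places of even cardinality. Any element of $F^\times$ can be moved into the image of $\Z[x]$ by multiplying by a square. The proposition follows.
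\end{proof}

\section{Examples}\label{sec.ex}
Both examples use the alternating coloring.

Let $S$ be the pure braid on three strings consisting of a full twist of strings $1,2$ followed by a full twist of strings $2,3$. With $u=t-1$, equation \eqref{eq.twist} gives
$$G_S=\begin{pmatrix}t&tu&0\\ t^{-1}\bar u&1+2\bar u&t^{-1}\bar u\\ u\bar u&u-u^2&1-\bar u\end{pmatrix}.$$
Here $\theta_S=D=1$, $h=t$, $\kappa=\bar u$ and $\nu=1-u\bar u=1+z^2$. Theorem \ref{th.knot} gives $\nabla_{L_S}=z^2$, as it should for a chain of three circles, and $\nabla_{K_S}=1+z^2$. Thus
$$\Gamma_S=\frac{z^2}{1+z^2}.$$
The longitudes of a braid are words in its bottom meridians, so the determinant in \cite[Theorem 1]{L1} is a Laurent polynomial in $t^{1/2}$. It cannot equal $\Gamma_S$, and the denominator $\nu$ is necessary.

Next let $m=2$. Then (a) gives $G=I+\kappa\,vw$ and $\nu=1$. In the notation of Theorem \ref{th.pairs} we have $\kappa=-b/a$, $D=a/\theta$ and $\theta_S=\theta$. So \eqref{eq.cond} describes $\Theta(G)$ exactly. Take $\kappa=2/(1+x)$. The ideal $\p=(2,1+x)$ is inert, because $t^2+t+1$ is irreducible modulo $2$, and
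$$\Odd(1+x,2)=\Odd(1-x,2)=\{\p\}.$$
Hence $\Theta(G)$ contains the coprime polynomials $1+z^2$ and $1-z^2$, in agreement with Theorem \ref{th.opt}, but it does not contain $1$. We also have $\Odd(1+x,1-x)=\{\p\}$. This recovers Kawauchi's result \cite{Ka} that no crossing change leads from the Conway polynomial of the trefoil to that of the figure-eight knot.

\end{document}
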